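\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\def\ad{{\mathrm{ad}}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\cH{{\mathcal H}}
\def\A{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\ri{{\mathrm{i}}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\1{{\mathbf 1}}
\def\0{{\mathbf 0}}
\def\tr{\mathrm{tr\,}}
\def\diag{\mathrm{diag}}
\def\ext{\mathrm{ext}}
\def\red{\mathrm{red}}

\begin{document}

\begin{center}
{\Large \bf Calogero type reductions of free motion\\[4pt]
in the midpoint frame}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A simpler proof is given of the theorem of Feh\'er and Pusztai that
identifies the $G_+\times G_+$ reductions of the geodesic system on a non-compact
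simple Lie group $G$, with maximal compact subgroup $G_+$, as spin Calogero models.
The momentum at $e^q\in G$ is referred to the frame halfway between the left and the right
trivializations. In this frame the constraints are two independent equations,
one for the sum and one for the difference of the two spins, and the
Hamiltonian is the sum of the squares of three orthogonal terms.
The three derivations of the $BC_n$ Sutherland model from $SU(m,n)$ then
follow from a single calculation, without root vectors.
The same two equations also describe the reduction over the non-regular elements of $G$.

\bigskip
\noindent
\textbf{Mathematics Subject Classifications (2020).} 37J35, 53D20, 17B80, 70G65.

\bigskip
\noindent
\textbf{Key words.} symplectic reduction, Cartan decomposition, spin Calogero models,
$BC_n$ Sutherland model.
\end{abstract}

\section{Introduction}

Many integrable systems of Calogero type are symmetry reductions of a free particle,
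as has been known since the work of Olshanetsky and Perelomov \cite{OP} and of
Kazhdan, Kostant and Sternberg \cite{KKS}.
An important test of this method is the hyperbolic $BC_n$ Sutherland model,
\begin{multline}
\cH_{BC_n} = \frac{1}{2}\sum_{k=1}^n p_k^2
+\sum_{1\leq j<k\leq n}\Bigl( \frac{g^2}{\sinh^2(q^j-q^k)}
+ \frac{g^2}{\sinh^2(q^j+q^k)}\Bigr)\\
+ \sum_{k=1}^n\Bigl(\frac{g_1^2}{\sinh^2(q^k)}
+ \frac{g_2^2}{\sinh^2(2q^k)}\Bigr),
\label{BC}
\end{multline}
for which the derivation from a symmetric space gives only two independent
couplings \cite{OP,FPsym}.
Feh\'er and Pusztai \cite{FP} obtained all three by letting the particle move on
a non-compact simple Lie group $G$. Their main theorem describes, over the regular
elements of $G$ and for any value of the momentum map, the reduction
by the two-sided action of a maximal compact subgroup $G_+$.
The outcome is a Calogero model with two spins, of which (\ref{BC}) is a special case.

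The proofs known to us bring the group element to the form $e^q$ and then
face a \emph{coupled} linear problem.
In \cite{FP}, and later in \cite{Pu,F13,F21}, one constraint is substituted into the other.
The solution is squared, and the terms are regrouped by hyperbolic identities.
For split and for complex groups the coupled equations are solved in root
coordinates in \cite{Res,KLOZ}.
The general theorems of \cite{Hoch,FPpol} express the potential through the inverse of
the inertia operator. This is a $2\times 2$ block operator, which must still be computed
and inverted; see \cite{FPq} for the compact case.

In this letter we remove the coupling before solving anything.
The two constraints involve the right-trivialized momentum $J$ and the
left-trivialized momentum $e^{-q}Je^q$, and we take as the unknown
\be
X= e^{-q/2} J e^{q/2}.
\label{mid}\ee
One equation then contains only the compact part of $X$, and another only its
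non-compact part. Each is solved by a division, and the energy has no cross terms.

The gauge fixing that we use is the standard one, and the orbits that lead to (\ref{BC})
are those found in \cite{FP}.
The diagonal form of the Hamiltonian, with a repulsive $\sinh^{-2}$ and an attractive
$\cosh^{-2}$ term, is known for $GL(n,\bR)$ from the mechanics of affinely rigid
bodies \cite{Sla}; see also \cite{KM}.
It corresponds to diagonalizing the inertia operator, which was done for $U(N)$ in \cite{FPq}
with explicit bases.
Our contribution is the observation that (\ref{mid}) produces this form directly
for every $G$.

Section 2 proves the theorem of \cite{FP} for arbitrary $G$ and arbitrary orbits.
Section 3 derives the spinless models of \cite{FP}.
In Section 4 we show that the argument extends to the whole of $T^*G$.

\section{From the midpoint frame to spin Calogero type models}

We first fix the notation and state the reduction problem.
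The background needed is the Cartan decomposition \cite{Helg} and the definition of
a singular symplectic quotient \cite{OR}.

Let $G$ be a connected, non-compact, real simple Lie group with finite centre, written as
a matrix group. We identify its Lie algebra $\G$ with $\G^*$ by a positive multiple
$\langle\ ,\ \rangle$ of the Killing form.
Fix a Cartan decomposition $\G=\G_+ + \G_-$, the maximal compact subgroup $G_+$
with Lie algebra $\G_+$, and a maximal Abelian subspace $\A\subset \G_-$.
Let $M$ be the centralizer of $\A$ in $G_+$ and $\M$ its Lie algebra.
We have the orthogonal decompositions
\be
\G_-=\A+\A^\perp,\qquad \G_+=\M+\M^\perp,
\ee
and we indicate components by subscripts.
An element $q\in\A$ is regular if $\ker \ad_q=\A+\M$. We fix an open Weyl chamber
$\check\A$, that is, a connected component of the set of regular elements.
The regular part of $G$ is the dense open set $\check G=G_+\exp(\check\A)G_+$.
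With $M$ embedded diagonally in $G_+\times G_+$, the map
\be
\bigl((G_+\times G_+)/M\bigr)\times \check\A \to \check G,
\qquad
\bigl((k_l,k_r)M,\,q\bigr)\mapsto k_l e^q k_r^{-1},
\label{KAK}\ee
is a diffeomorphism \cite[Ch.~IX, \S1]{Helg}.

For $Y\in\G_-$ the operator $\ad_Y$ is diagonalizable over $\bR$, is
skew with respect to $\langle\ ,\ \rangle$, and interchanges $\G_+$ and $\G_-$.
Hence an even function of $\ad_Y$ is symmetric and preserves $\G_\pm$, while an odd function
is skew and interchanges them. For $q\in\check\A$ the operator $\ad_q$ is invertible on
$\A^\perp+\M^\perp$. We shall use the functions
\be
w(z)=\frac{1}{\sinh z},\qquad v(z)=\frac{1}{\cosh z},
\ee
with the convention $w(0):=0$, so that $w(\ad_q)$ vanishes on $\A+\M$. They satisfy
\be
w^2(z/2)-v^2(z/2)=4w^2(z)\qquad (z\neq 0).
\label{id}\ee

Let $(\cO^l,\omega^l)$ and $(\cO^r,\omega^r)$ be any two coadjoint orbits of $G_+$, regarded
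as subsets of $\G_+$. Trivializing $T^*\check G$ by right-translations, the system to be reduced is
\begin{gather}
P^{\ext}=\check G\times\G\times\cO^l\times\cO^r=\{(g,J,\xi^l,\xi^r)\},\\
\Omega^{\ext}=d\langle J,(dg)g^{-1}\rangle+\omega^l+\omega^r,
\qquad
\cH=\tfrac12\langle J,J\rangle.
\end{gather}
An element $(k_l,k_r)\in G_+\times G_+$ sends $g$ to $k_l g k_r^{-1}$, conjugates $J$ and $\xi^l$
by $k_l$, and conjugates $\xi^r$ by $k_r$. The momentum map $\Psi=(\Psi^l,\Psi^r)$ and the
reduced phase space are
\be
\Psi^l=J_+ +\xi^l,\qquad \Psi^r=-(g^{-1}Jg)_+ +\xi^r,
\qquad
P_{\red}=\Psi^{-1}(0)/(G_+\times G_+).
\label{Psi}\ee
Such a quotient may be singular. Its smooth functions are induced by the invariant smooth
functions, and its strata are the connected components of the orbit type sets.
The reduced form on a stratum is the one whose pull-back is the restriction of the
unreduced form. Finally, put
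\be
\sigma:=\xi^l+\xi^r,\qquad \delta:=\xi^l-\xi^r.
\ee
The diagonal action of $M$ on $\cO^l\times\cO^r$ has the momentum map $\sigma_\M$.
We denote its zero level quotient by
\be
\cO_{\red}:=\{(\xi^l,\xi^r)\in \cO^l\times \cO^r \,\vert\, \sigma_\M=0\}/M
\label{Ored}\ee
and the reduced form by $\omega_{\red}$.

We now perform the reduction.
Let $N\subset P^{\ext}$ be the submanifold on which $g=e^q$ with $q\in\check\A$.
By (\ref{KAK}) we have $P^{\ext}\simeq (G_+\times G_+)\times_M N$. Thus the orbits, stabilizers
and invariant smooth functions of $G_+\times G_+$ on $P^{\ext}$ correspond to those of $M$ on $N$, and
\be
P_{\red}=\bigl(N\cap\Psi^{-1}(0)\bigr)/M.
\label{slice}\ee
On $N$ we use the variable $X$ of (\ref{mid}). With $D:=\frac12\ad_q$ we have
\be
J=e^{D}X,\qquad g^{-1}Jg=e^{-D}X,\qquad
(e^{\pm D}X)_+=\cosh(D)X_+\pm\sinh(D)X_-.
\ee
Therefore
\be
\boxed{\ \Psi^l+\Psi^r=2\sinh(D)X_- +\sigma,\qquad
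\Psi^l-\Psi^r=2\cosh(D)X_+ +\delta.\ }
\label{key}\ee
The operator $\cosh(D)$ is invertible on $\G_+$, and $\sinh(D):\G_-\to\G_+$ has kernel $\A$
and image $\M^\perp$. So $\Psi=0$ holds if and only if $\sigma_\M=0$ and
\be
X=p-\tfrac12 w(D)\sigma-\tfrac12 v(D)\delta
\quad\hbox{for some}\quad p\in\A.
\label{X}\ee
The three terms belong to the mutually orthogonal spaces $\A$, $\A^\perp$ and $\G_+$.
Since $e^D$ preserves $\langle\ ,\ \rangle$ and fixes $\A$ pointwise, we read off
\begin{gather}
\langle J,(dg)g^{-1}\rangle=\langle X,dq\rangle=\langle p,dq\rangle,
\label{theta}\\
\cH=\tfrac12\langle X,X\rangle=
\tfrac12\langle p,p\rangle-\tfrac18\langle\sigma,w^2(D)\sigma\rangle
+\tfrac18\langle\delta,v^2(D)\delta\rangle.
\label{H}
\end{gather}

To pass to the quotients, use (\ref{X}) for all $(\xi^l,\xi^r)$ to define a map of smooth manifolds,
\be
I:T^*\check\A\times\cO^l\times\cO^r\to N,\qquad
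I(q,p,\xi^l,\xi^r)=(e^q,e^DX,\xi^l,\xi^r).
\ee
This map is $M$-equivariant, with $M$ acting trivially on $T^*\check\A=\check\A\times\A$,
and $p=J_\A$ provides a smooth equivariant left inverse.
We have seen that $I$ carries the set $\sigma_\M=0$ onto $N\cap\Psi^{-1}(0)$.
By (\ref{slice}) it induces a homeomorphism $T^*\check\A\times\cO_{\red}\to P_{\red}$ that
respects smooth functions and strata.
By (\ref{theta}) we have $I^*\Omega^{\ext}=d\langle p,dq\rangle+\omega^l+\omega^r$, so the
homeomorphism is symplectic on every stratum.

The reduction is complete, and it remains to translate (\ref{H}) into the notation of \cite{FP}.
On $\M$ we have $v(D)=1$ and $\delta_\M=2\xi^l_\M$. On $\M^\perp$ we have
$v^2(D)=w^2(D)-4w^2(\ad_q)$ by (\ref{id}). Hence
\be
\cH=\tfrac12\langle p,p\rangle+\tfrac12\langle\xi^l_\M,\xi^l_\M\rangle
-\tfrac12\langle\delta,w^2(\ad_q)\delta\rangle-\tfrac12\langle\xi^r,w^2(D)\xi^l\rangle.
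\ee
Inserting $\delta=\xi^l-\xi^r$, we have proved the

\medskip
\noindent
{\bf Main result} (Feh\'er and Pusztai \cite{FP}){\bf :}
{\em For any coadjoint orbits $\cO^l$, $\cO^r$ of $G_+$ there is an isomorphism of
stratified symplectic spaces
\be
(P_{\red},\Omega_{\red})\simeq
\bigl(T^*\check\A\times\cO_{\red},\ d\langle p,dq\rangle+\omega_{\red}\bigr).
\ee
In particular, $P_{\red}$ is non-empty precisely when $\xi^l_\M+\xi^r_\M=0$ has a solution.
The reduced Hamiltonian is induced by the $M$-invariant function (\ref{H}), which on
the set $\xi^l_\M+\xi^r_\M=0$ equals}
\begin{align}
\cH_{\red}={}&\tfrac12\langle p,p\rangle
-\tfrac12\langle \xi^l_{\M^\perp},w^2(\ad_q)\xi^l_{\M^\perp}\rangle
-\tfrac12\langle \xi^r_{\M^\perp},w^2(\ad_q)\xi^r_{\M^\perp}\rangle
+\tfrac12\langle \xi^l_\M,\xi^l_\M\rangle \nonumber\\
&+\langle \xi^r_{\M^\perp},w^2(\ad_q)\xi^l_{\M^\perp}\rangle
-\tfrac12\langle \xi^r_{\M^\perp},w^2(\tfrac12\ad_q)\xi^l_{\M^\perp}\rangle.
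\label{HFP}
\end{align}

We add two remarks. First, $J$ is uniquely determined by the constraints and by $J_\A=p$.
Our identification is therefore the same map as in \cite{FP}, and the
constants of motion and Lax pairs given there apply unchanged.

Second, the decoupling has a geometric cause. If $\Theta$ is the Cartan involution, then
$g\mapsto\Theta(g)^{-1}$ is an isometry of $G$ that fixes $e^q$ and
exchanges the left and the right actions of $G_+$.
In the midpoint frame it acts on the momentum as $X_+ +X_-\mapsto -X_+ +X_-$.
The two expressions in (\ref{key}) are the even and the odd parts of the momentum map
under this reflection.

\section{The spinless $BC_n$ models from a single calculation}

Take $G=SU(m,n)$ with $m\geq n$, $G_+=S(U(m)\times U(n))$ and $\langle X,Y\rangle=\tr(XY)$.
In blocks of sizes $n$, $m-n$, $n$, the elements $q\in\A$ and $\xi\in\G_+$ are
\be
q=\begin{pmatrix}0&0&Q\\0&0&0\\Q&0&0\end{pmatrix},
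\qquad
\xi=\begin{pmatrix}a&b&0\\-b^\dagger&c&0\\0&0&d\end{pmatrix},
\qquad Q=\diag(q^1,\ldots,q^n),
\ee
where $Q$ is real and $\xi$ is anti-Hermitian and traceless.
We choose the chamber $q^1>\cdots>q^n>0$.
Writing $p_k$ for the entries of $p\in\A$, we have $\langle p,p\rangle=2\sum_k p_k^2$ and
$\langle p,dq\rangle=2\sum_k p_k\,dq^k$. Thus $q^k$, $p_k$ are canonical for
$\frac12\Omega_{\red}$, and the corresponding Hamiltonian is $\frac12\cH_{\red}$.
The group $M$ consists of the matrices $\diag(T,\Gamma,T)$ of determinant one, with $T\in U(n)$ diagonal
and $\Gamma\in U(m-n)$. Scalar matrices act trivially by conjugation, so the
determinant condition can be ignored when $M$ acts on the spins.

Formula (\ref{H}) involves only even functions of $\ad_q$, and so we need only
$\ad_q^2\,\xi=q^2\xi-2q\xi q+\xi q^2$. This operator acts on the blocks by
\be
a\pm d\mapsto Q^2(a\pm d)\mp 2Q(a\pm d)Q+(a\pm d)Q^2,
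\qquad b\mapsto Q^2b,\qquad c\mapsto 0.
\ee
It multiplies $a_{jk}\pm d_{jk}$ by $(q^j\mp q^k)^2$, and the $j$-th row $b_j$ of $b$ by $(q^j)^2$.
Let $\vert\cdot\vert^2$ denote the sum of the squared moduli of the entries.
Then for every even function $f$,
\begin{align}
-\langle\xi,f(\ad_q)\xi\rangle={}&\frac12\sum_{j,k=1}^n
\Bigl(f(q^j-q^k)\vert a_{jk}+d_{jk}\vert^2+f(q^j+q^k)\vert a_{jk}-d_{jk}\vert^2\Bigr)
\nonumber\\
&+2\sum_{j=1}^n f(q^j)\vert b_j\vert^2+f(0)\vert c\vert^2.
\label{norm}
\end{align}
Since $\M$ is the kernel of $\ad_q^2$ in $\G_+$, we also see that
\be
\xi_\M=0\quad\Longleftrightarrow\quad c=0\ \hbox{ and }\ a_{jj}+d_{jj}=0\quad(1\leq j\leq n).
\label{Mzero}\ee

The orbits chosen in \cite{FP} are a minimal orbit as in \cite{KKS}, shifted by a character,
and a second character. With $C=\diag(\ri n\1_m,-\ri m\1_n)$ and constants $\kappa>0$, $x,y\in\bR$,
their elements are
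\be
\xi^l=\ri(uu^\dagger-\kappa E)+xC,\qquad \xi^r=yC,
\qquad u\in E\,\bC^{m+n},\quad u^\dagger u=\kappa\,\tr E,
\label{orbits}\ee
where $E$ is one of the projectors listed below. Put $s:=x+y$, so that
$\sigma=\ri(uu^\dagger-\kappa E)+sC$. By (\ref{Mzero}), the constraint $\sigma_\M=0$ takes the
following form, where $1\leq j\leq n$. The last two columns define constants $\rho$ and $\tau$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l|c|c}
case & $E$ & $\sigma_\M=0$ & $\rho$ & $\tau$\\ \hline
(i) $m=n$ & $\diag(\1_m,\0_n)$ & $\vert u_j\vert^2=\rho$ & $\kappa$ & $0$\\
(ii) $m=n+1$ & $\diag(\1_m,\0_n)$ & $\vert u_j\vert^2=\rho$, \ $\vert u_{n+1}\vert^2=\tau$
 & $\kappa+s$ & $\kappa-ns$\\
(iii) $m>n$ & $\diag(\0_m,\1_n)$ & $\vert u_{m+j}\vert^2=\rho$, \ $s=0$ & $\kappa$ & $0$
\end{tabular}
\end{center}
In each case these conditions imply the normalization of $u$ in (\ref{orbits}).
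They can always be solved in case (i). They can be solved in case (ii) precisely if $\rho,\tau\geq0$,
and in case (iii) precisely if $s=0$; we assume this from now on.
The moduli of all components of $u$ are then fixed, and $M$ removes their phases.
Hence $\cO_{\red}$ is a point and $P_{\red}\simeq T^*\check\A$.

The matrices $\sigma$ and $\delta=\sigma-2yC$ agree off the diagonal. In all three cases both have
\be
\vert a_{jk}\pm d_{jk}\vert^2=\rho^2\quad(j\neq k),\qquad \vert b_j\vert^2=\rho\tau.
\label{off}\ee
In all three cases $\sigma$ also has $a_{jj}=-d_{jj}=\ri ms$, so the remaining entries are
\be
\begin{array}{llll}
\sigma:\quad & a_{jj}-d_{jj}=2\ri ms, & a_{jj}+d_{jj}=0, & c=0,\\[3pt]
\delta:\quad & a_{jj}-d_{jj}=2\ri(mx-ny),\ & a_{jj}+d_{jj}=2\ri(m-n)y,\ & c=-2\ri ny\1_{m-n}.
\end{array}
\ee
We evaluate (\ref{H}) by (\ref{norm}), taking $f(z)=w^2(z/2)$ for $\sigma$ and $f(z)=v^2(z/2)$ for
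$\delta$. The common entries (\ref{off}) come with the difference of these two functions, which is
$4w^2(z)$ by (\ref{id}). This gives
\begin{align}
\tfrac12\cH_{\red}={}&\frac12\sum_{k=1}^n p_k^2
+\frac{\rho^2}{4}\sum_{j<k}\bigl(w^2(q^j-q^k)+w^2(q^j+q^k)\bigr)\nonumber\\
&+\sum_{k=1}^n\Bigl(\frac{4\rho\tau+m^2s^2}{8}\,w^2(q^k)-\frac{(mx-ny)^2}{8}\,v^2(q^k)\Bigr)
\nonumber\\
&-\frac{n(m-n)^2y^2}{8}-\frac{n^2(m-n)y^2}{4}.
\end{align}
Since $v^2(q^k)=w^2(q^k)-4w^2(2q^k)$, we conclude that in all three cases
\begin{gather}
\tfrac12\cH_{\red}=\cH_{BC_n}-\frac{n(m^2-n^2)y^2}{8},
\label{result}\\
g^2=\frac{\rho^2}{4},\qquad
g_1^2=\frac{\rho\tau}{2}+\frac{m^2(x+y)^2-(mx-ny)^2}{8},\qquad
g_2^2=\frac{(mx-ny)^2}{2}.
\label{couplings}
\end{gather}
As in \cite{FP}, the real constant $g_1^2$ may be negative.

These formulae contain the three results of \cite[Section 3]{FP}.
In case (i) they give $g^2=\kappa^2/4$, $g_1^2=n^2xy/2$ and $g_2^2=n^2(x-y)^2/2$.
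Here $4g_1^2+g_2^2=n^2(x+y)^2/2$. Hence every triple with $g^2>0$, $g_2^2\geq0$ and
$4g_1^2+g_2^2\geq0$ occurs, and in particular every positive triple.

In case (ii) the constants $h_1$, $h_2$, $\tilde h_2$ of \cite{FP} are given by $h_1^2=\rho\tau/2$,
$h_2+\tilde h_2=ms/\sqrt2$ and $h_2-\tilde h_2=(mx-ny)/\sqrt2$. Then (\ref{couplings}) becomes
$g_1^2=h_1^2+h_2\tilde h_2$ and $g_2^2=(h_2-\tilde h_2)^2$, as stated there.
Since $ms=\rho-\tau$ and $m\kappa=n\rho+\tau$, we may prescribe $\rho>0$, $\tau\geq0$ and
$mx-ny$ freely, and $4g_1^2+g_2^2=(\rho+\tau)^2/2$.
The three couplings are therefore independent. For $g^2>0$ they fill the region
$g_2^2\geq0$, $4g_1^2+g_2^2\geq 2g^2$.

In case (iii) we have $x=-y$, which leaves the two-parameter family
$g^2=\kappa^2/4$, $g_1^2=-g_2^2/4=-(m+n)^2y^2/8$.

\section{Discussion}

The original proof of the main result is itself not long, so we state what has been saved.
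The elimination between the two constraints is replaced by the diagonal system (\ref{key}), and
the expansion and regrouping of $\langle J,J\rangle$ is replaced by orthogonality.
No root coordinates and no inertia operator occur. In Section 2 the identity (\ref{id}) serves only to
recover the printed form (\ref{HFP}) from the shorter formula (\ref{H}).
For $SU(m,n)$, the root vector basis of \cite{FPsym}, the expansion of orbit representatives in that
basis and the three separate evaluations of the Hamiltonian are replaced by one application of
(\ref{norm}).

The derivation of (\ref{key}) did not use that $q$ is regular, or even that it lies in $\A$.
This allows us to replace $\check G$ by $G$, which was not done in \cite{FP}.
The map $\G_-\times G_+\to G$, $(Y,k)\mapsto e^Yk$, is a diffeomorphism \cite[Ch.~VI, \S1]{Helg}.
We may therefore fix the gauge $g=e^Y$ with $Y\in\G_-$, and the residual group is the diagonal
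copy of $G_+$. Equation (\ref{key}) holds with $D=\frac12\ad_Y$ and $X=e^{-D}J$, and its second half gives
$X_+=-\frac12v(D)\delta$ as before.
The even entire function $\phi(z)=z^{-1}\sinh z$ has no real zeros, so
$\Pi:=\phi(D)X_-$ can replace $X_-$ as a variable in $\G_-$.
The formula $(de^Y)e^{-Y}=\int_0^1 e^{2tD}(dY)\,dt=e^D\phi(D)\,dY$ and the first half of (\ref{key}) yield
\be
\langle J,(dg)g^{-1}\rangle=\langle\Pi,dY\rangle,
\qquad
\Psi^l+\Psi^r=[Y,\Pi]+\xi^l+\xi^r.
\ee
The last expression is the momentum map of $G_+$ acting by conjugation on
$T^*\G_-\times\cO^l\times\cO^r$. Passing to the quotients as in Section 2, we obtain
\be
(T^*G\times\cO^l\times\cO^r)/\!/_0\,(G_+\times G_+)\simeq
(T^*\G_-\times\cO^l\times\cO^r)/\!/_0\,G_+,
\label{global}\ee
where $/\!/_0$ denotes reduction at zero. The Hamiltonian is induced by the everywhere smooth function
\be
\cH=\tfrac12\langle\Pi,\phi(D)^{-2}\Pi\rangle+\tfrac18\langle\delta,v^2(D)\delta\rangle.
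\ee
The existence of an isomorphism (\ref{global}) is an instance of the description of reduced
cotangent bundles over a tube in \cite[Section 3]{Hoch}. The midpoint frame makes it explicit and
supplies the Hamiltonian. The flow of this Hamiltonian is the projection of $g(t)=e^{tJ}g(0)$, so it is complete, and it
continues those trajectories of (\ref{HFP}) that reach a wall of the Weyl chamber.

\end{document}
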